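\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,booktabs,pdflscape,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tV}{{\widetilde{V}}}
\newcommand{\tX}{{\widetilde{X}}}
\newcommand{\sg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{Pfaffian formats and canonical threefolds by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Brown, Kasprzyk, and Zhu list $18$ families of canonical threefolds in weighted $\Gr(2,5)$ format. We give a short proof, with no computer calculation, that these families exist and have the listed singularities and invariants. The main step is a smoothness criterion that depends only on the positions of the zero entries of a skew matrix.
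\end{abstract}
\maketitle

\section{Canonical threefolds in codimension three}

We work over $\C$. A \emph{canonical threefold} is a normal projective variety $X$ of dimension three with $\Q$-factorial canonical singularities and $K_X$ ample. Generators of the ring $R(X,K_X)=\bigoplus_{m\ge0}H^0(X,mK_X)$ embed $X$ in a weighted projective space. The quasismooth complete intersections that arise in this way are treated by Iano-Fletcher~\cite{IF} and Chen, Chen, and Chen~\cite{CCC}. The next simplest equations are the five maximal Pfaffians of a skew $5\times5$ matrix, which form the weighted $\Gr(2,5)$ format of Corti and Reid~\cite{CR}. Our purpose is to reprove the following theorem of Brown, Kasprzyk, and Zhu.

\begin{thm}[{\cite[Theorem~1.1]{BKZ}}]\label{thm!main}
Take any of the $18$ rows of Table~\ref{tab!main}, with weights $W=(a_0,\dots,a_6)$ and $w=(w_1,\dots,w_5)$. Let $M=(m_{ij})$ be a general skew $5\times5$ matrix of forms on $\PP(W)$ of degrees $d_{ij}=w_i+w_j$. Then the maximal Pfaffians of $M$ define a quasismooth canonical threefold $X\subset\PP(W)$ of codimension three, with homogeneous coordinate ring $R(X,K_X)$. Its singular points and invariants are those in the table. The $18$ families are distinct, and none of these embeddings is a complete intersection.
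\end{thm}

As in~\cite{BKZ}, this is an existence theorem, and the list is not asserted to be exhaustive. We take the weights from that paper, where they are found by a computer search, but we use none of its results.

In~\cite{BKZ} the baskets are obtained by matching Hilbert series against the orbifold Riemann--Roch formula of~\cite{BRZ}. Numbers~1--12 are then constructed by cutting a cone over a weighted Grassmannian with one hypersurface after another, tracking the base loci at each step. The other six are checked by computer algebra. Later work of Qureshi shows the same division: Bertini's theorem suffices when the variety avoids the base loci~\cite[\S4]{Q26}, while large base loci are handled by computer~\cite[\S3]{Q25}.

We vary all ten entries of $M$ at once. On each coordinate stratum some entries vanish for reasons of degree, and we regard these as the edges of a graph on five vertices. Proposition~\ref{prop!paths} proves quasismoothness along the stratum when the edges are disjoint, or when they form paths and the stratum has at most four coordinates. This covers every point of $X$ with trivial stabiliser, in all $18$ families. The orbifold points are then counted directly, with one line of Table~\ref{tab!orb} for each type of point in each basket. No explicit member of any family is needed.

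Several ingredients are standard. Working stratum by stratum, and finding orbifold points from tangent monomials, is the method of Iano-Fletcher~\cite[\S\S8--10]{IF}; Pizzato, Sano, and Tasin~\cite[Proposition~3.1]{PST} extend his quasismoothness criterion to all complete intersections. We apply generic smoothness to a universal family as in Kleiman~\cite{Kl}, and our local description of the Grassmannian is that of~\cite[\S2]{CR}. The observation that a zero entry of $M$ can force singularities appears in~\cite[\S2.1]{BKZ}.

\section{Pfaffian formats and coordinate strata}

\subsection{The universal pullback}\label{sec!univ}
Let $\tV\subset\C^{10}$ be the cone of skew $5\times5$ matrices $A$ of rank at most two. It has codimension three and is defined by the five maximal Pfaffians. We index the entries of $A$ by the edges $ij$ of the complete graph on $\{1,\dots,5\}$. The three edges disjoint from an edge $e$ form its \emph{opposite triangle} $T_e$. Where $A_e\ne0$, with $e=ij$, the cone $\tV$ is smooth and is cut out by
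\begin{equation}\label{eq!chart}
P_{kl}=A_{ij}A_{kl}-A_{ik}A_{jl}+A_{il}A_{jk},\qquad kl\in T_e.
\end{equation}
Each of these three equations involves just one entry from $T_e$.

The conormal vectors to $\tV$ at a point $A\ne0$ are the linear forms
\begin{equation}\label{eq!conormal}
B\longmapsto u^tBv=\sum_{i<j}(u_iv_j-u_jv_i)B_{ij},\qquad u,v\in\ker A.
\end{equation}
To see this, change basis so that $A_{12}$ is the only nonzero entry above the diagonal. By~\eqref{eq!chart} the conormal space is then spanned by $B_{34},B_{35},B_{45}$. It is therefore $\bigwedge^2\ker A$, and all its elements are decomposable because $\dim\ker A=3$.

Fix a row of Table~\ref{tab!main}. Let $\C^*$ act on $\C^7$ with weights $W$ and on $\C^{10}$ with weights $d_{ij}$. Let $H$ be the vector space of skew matrices $M$ of forms of degrees $d_{ij}$. For $M\in H$, the affine cone over $X$ is the scheme $\tX=M^{-1}(\tV)\subset\C^7$. Consider the map
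\[
\ev\colon(\C^7\setminus0)\times H\longrightarrow\C^{10},\qquad(p,M)\longmapsto M(p).
\]
We call a point $p\in\tX\setminus0$ \emph{good} if $M(p)\ne0$ and $\ev$ is transverse to $\tV$ at $(p,M)$.

\begin{lem}\label{lem!bertini}
Suppose that for general $M$ every point of $\tX\setminus0$ is good. Then for general $M$ the scheme $\tX\setminus0$ is nonempty and smooth of dimension four.
\end{lem}

\begin{proof}
The pairs $(p,M)$ with $p$ good form a smooth open subscheme of $\ev^{-1}(\tV)$ of pure dimension $\dim H+4$. Its general fibre over $H$ is $\tX\setminus0$, so generic smoothness applies. This fibre is nonempty, since $\tX$ contains the origin and has codimension at most three there.
\end{proof}

\subsection{Strata and their gaps}
For $p\in\C^7\setminus0$, let $S_p$ be the semigroup, including $0$, generated by the weights of the coordinates that are nonzero at $p$. Some monomial of degree $d$ is nonzero at $p$ if and only if $d\in S_p$. Only finitely many semigroups $S$ occur in this way.

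\begin{defn}
The \emph{stratum} of $S$ is $Z_S=\{p\mid S_p=S\}$. It is open in the subspace $\Pi_S\subset\C^7$ whose coordinates are those with weight in $S$, and we set $n=\dim\Pi_S$. A \emph{gap} is an edge $ij$ with $d_{ij}\notin S$. We write $L_S\subset\C^{10}$ for the space of matrices that vanish at the gaps. We call $S$ \emph{good} if, for general $M$, every point of $\tX\cap Z_S$ is good.
\end{defn}

For $p\in Z_S$, evaluation at $p$ maps $H$ onto $L_S$. This gives the following dimension count.

\begin{lem}\label{lem!count}
Let $C\subset L_S$ be a closed $\C^*$-invariant subset of codimension $c$. For general $M$, the set $\{p\in Z_S\mid M(p)\in C\}$ is empty if $c\ge n$, and is a finite union of orbits if $c=n-1$.
\end{lem}

\begin{proof}
The set of pairs $(p,M)\in Z_S\times H$ with $M(p)\in C$ has dimension $n+\dim H-c$. Its general fibre over $H$ has dimension at most $n-c$, and is a union of one-dimensional orbits.
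\end{proof}

\begin{lem}\label{lem!power}
Let $ij$ and $kl$ be disjoint edges that are not gaps. Suppose that the only monomial of degree $d_{ij}+d_{kl}$ on $\Pi_S$ is a power of a coordinate that vanishes nowhere on $Z_S$. Then the general $\tX$ misses $Z_S$.
\end{lem}

\begin{proof}
For general $M$, the Pfaffian containing $m_{ij}m_{kl}$ restricts on $\Pi_S$ to a nonzero multiple of that power.
\end{proof}

\subsection{A criterion for quasismoothness}

\begin{prop}\label{prop!paths}
The semigroup $S$ is good in each of the following cases:
\begin{enumerate}
\item no two gaps share a vertex;
\item the gaps form a disjoint union of paths, and $n\le4$.
\end{enumerate}
\end{prop}

\begin{proof}
If there are no gaps, then $\ev$ is a submersion along $Z_S\times H$, and Lemma~\ref{lem!count} with $C=\{0\}$ excludes $M(p)=0$. So assume that there is a gap. The seven weights together generate a semigroup containing every $d_{ij}$, so $n\le6$.

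Let $p\in\tX\cap Z_S$ be a point that is not good, and put $A=M(p)$. We claim that there are independent vectors $u,v\in\ker A$ such that
\begin{equation}\label{eq!support}
u_iv_j-u_jv_i\ne0\quad\Longrightarrow\quad ij\text{ is a gap}.
\end{equation}
If $A\ne0$, some nonzero conormal vector~\eqref{eq!conormal} kills the image of $d\ev$. That image contains $L_S$, which gives the claim. If $A=0$, take the standard basis vectors $\varepsilon_i,\varepsilon_j$ for any gap $ij$.

Consider the five vectors $(u_i,v_i)\in\C^2$. The graph of gaps has no triangle, so by~\eqref{eq!support} the nonzero vectors lie on exactly two lines. It has no $4$-cycle, so one of these lines contains only one of them, say the $i$th. After changing basis in $\sg{u,v}$, we may therefore assume that $u=\varepsilon_i$ and that $v$ is supported on the neighbours of $i$ in the graph of gaps.

In case~(1) we may take $v=\varepsilon_j$, where $ij$ is a gap. Rows $i$ and $j$ of $A$ then vanish. The six other edges meeting $ij$ are not gaps, so this condition has codimension $6\ge n$ in $L_S$.

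In case~(2), extend the graph of gaps to a pentagon. Relabel its vertices $1,\dots,5$ in cyclic order with $i=1$, so that none of $13,14,25,24,35$ is a gap. The kernel of $A$ contains $\varepsilon_1$ and a nonzero vector $\alpha\varepsilon_2+\beta\varepsilon_5$. Hence
\[
A_{13}=A_{14}=A_{25}=0\qquad\text{and}\qquad A_{24}A_{35}=A_{23}A_{45}.
\]
These equations define a subset of codimension $4\ge n$ in $L_S$.

In both cases $A$ lies in one of finitely many invariant closed subsets of codimension at least $n$. By Lemma~\ref{lem!count}, a general $M$ has no such point $p$.
\end{proof}

\section{Construction of the eighteen families}

The stabiliser of a point of $Z_S$ is $\mu_r$, where $r=\gcd S$. We show that every $S$ is good, treating $r=1$ in~\S\ref{sec!free} and $r>1$ in~\S\ref{sec!orb}. When there is only one coordinate of weight $b$ we call it $z_b$. It vanishes nowhere on $Z_S$ if $b$ is a minimal generator of $S$.

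\subsection{Strata with trivial stabiliser}\label{sec!free}
If $1\in S$ there are no gaps, so assume that $1\notin S$. We write a path as its sequence of vertices; for example, $213$ has edges $12$ and $13$.

\subsubsection{Numbers 1--16}
If $S=\sg{2,3}$, the gaps are the edges of degree one. There is at most one of these, except in Numbers~6 and~8, where they form the path $213$ and $n\le4$. All weights are at most five, so the other possibilities for $S$, with their gaps, are as follows.
\[
\begin{array}{cccccc}
\toprule
\text{No.}&\sg{2,5}&\sg{3,4}&\sg{3,4,5}&\sg{3,5}&\sg{4,5}\\
\midrule
12&&213,\ 45&&&\\
13&4123&52134&213&*&*\\
14&314&125,\ 34&12&*&*\\
15&12&152,\ 34&\text{none}&*&*\\
16&213&15,\ 243&\text{none}&145,\ 23&*\\
\bottomrule
\end{array}
\]
Wherever paths are shown we have $n\le4$, so Proposition~\ref{prop!paths} applies. The general $\tX$ misses the strata marked $*$ by Lemma~\ref{lem!power}: use the edges $25,34$ and the monomial $z_5^2$ in Numbers~13--15, and $14,23$ and $z_4^2$ in Number~16.

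\subsubsection{Numbers 17 and 18}
In both families the degrees $d_{ij}$ are
\[
\begin{pmatrix}4&5&6&7\\&6&7&8\\&&8&9\\&&&10\end{pmatrix},
\]
and edges of equal degree are disjoint.

Suppose that $S$ contains two of $3,4,5$. The degrees $d_{ij}$ omitted by $\sg{3,4}$, $\sg{3,5}$ and $\sg{4,5}$ are $\{5\}$, $\{4,7\}$ and $\{6,7\}$ respectively. So the gaps all have the same degree, and are disjoint, unless $S=\sg{3,5}$ or $\sg{4,5}$. In those two cases they form the paths $5124$ and $51423$, and $n\le4$. Proposition~\ref{prop!paths} applies throughout.

Now suppose that $S$ contains at most one of $3,4,5$, so that $n\le4$. If $6,7,8\in S$, the gaps lie in the path $21354$ and Proposition~\ref{prop!paths} applies again. Otherwise Lemma~\ref{lem!power} shows that the general $\tX$ misses $Z_S$:
\begin{itemize}
\item If $7\in S$, use $15,24$ and $z_7^2$. Any other monomial of degree $14$ would have weights $6+8$, $3+3+8$ or $4+4+6$, and would force $6,8\in S$.
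\item If $7\notin S$, then $S$ is $\sg{5,6}$, $\sg{5,6,8}$, $\sg{3,8}$ or $\sg{5,8}$. Use $14,23$ and $z_6^2$ for the first two, and $25,34$ and $z_8^2$ for the last two.
\end{itemize}

\subsection{Orbifold strata}\label{sec!orb}
When $r>1$, either $S=\sg r$, or $S=\sg{4,6}$ in Numbers~17 and~18, or $S=\sg{6,8}$ in Number~17.

\subsubsection{Strata that $X$ misses}
Lemma~\ref{lem!power} excludes every stratum with $n=1$, using the following edges.
\[
\begin{array}{cl}
\toprule
\text{Edges}&(\text{Number},r)\\
\midrule
25,34&(2,2),\ (6,3),\ (7,3),\ (12,4),\ (13,5),\ (14,5),\ (15,5),\ (17,8)\\
15,24&(13,4),\ (14,4),\ (17,7),\ (18,7)\\
14,23&(16,4),\ (17,6),\ (18,6)\\
13,45&(17,5)\\
\bottomrule
\end{array}
\]
It also excludes $\sg{6,8}$, using $14,23$ and $z_6^2$. Lemma~\ref{lem!count} excludes $\sg2$ in Number~4 and $\sg3$ in Number~9. In both of these $n=2$, while $\tV\cap L_S$ is respectively $\tV$ itself and the locus where a $2\times3$ block drops rank, of codimensions three and two in $L_S$.

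\subsubsection{Strata that $X$ meets}\label{sec!meets}
The remaining strata appear in Table~\ref{tab!orb}. For each of them $\Pi_S$ is the fixed subspace of $\mu_r$, and the non-gaps are the edges of degree divisible by $r$. These edges form one of two patterns.
\begin{itemize}
\item They fill a $2\times n$ block, where $n=2$ or $3$. Then $\tV\cap L_S$ is the irreducible locus $C$ where the block has rank at most one. The table gives the rows and columns of the block, as in $12|345$.
\item They consist of an edge $g$ and some edges of $T_g$, and $n=2$. Then $\tV\cap L_S$ is the union of the hyperplane $C=(A_g=0)$, recorded as $m_g$, and the subspace where the other entries vanish. The second component has codimension at least two, so Lemma~\ref{lem!count} excludes it. The one exception is $\sg5$ in Number~18, where both components are hyperplanes and each has its own line.
\end{itemize}
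Thus each line of the table describes an irreducible $C\subset L_S$ of codimension $n-1$. It also names an edge $e$ with $A_e$ not identically zero on $C$. Apply Lemma~\ref{lem!count} to $C$ and to $C\cap(A_e=0)$. For general $M$, the points $p\in Z_S$ with $M(p)\in C$ form finitely many orbits, and $m_e(p)\ne0$ on all of them. Such a point is good if the three equations $P_f$, $f\in T_e$, of~\eqref{eq!chart} have independent differentials on $\C^7\times H$ at $(p,M)$.

Exactly $n-1$ edges $f\in T_e$ are not gaps. For such an edge, varying $m_f$ changes $P_f(p)$ and neither of the other two equations, so $dP_f$ takes no part in a linear relation.

To the gaps $f\in T_e$ the table assigns distinct coordinates $y_f$, whose weights $b_f$ satisfy $d_f-b_f\in S$. These coordinates vanish on $\Pi_S$, since $d_f\notin S$. Choose monomials $q_f$ of degree $d_f-b_f$ with $q_f(p)\ne0$, and add $t\,y_fq_f$ to each of these $m_f$. This leaves $M|_{\Pi_S}$ unchanged. It adds the diagonal matrix with entries $t\,m_e(p)q_f(p)$ to the square matrix $(\partial P_f/\partial y_{f'})(p)$, indexed by the gaps in $T_e$. That matrix is therefore invertible, and $p$ is good, for all but finitely many $t\in\C$.

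Now fix a general restriction $M|_{\Pi_S}$, which fixes the finitely many orbits. We have shown that each orbit is good on a nonempty open subset of the affine space of matrices with this restriction. So the constructible set of those $M\in H$ for which some point of $\tX\cap Z_S$ is not good cannot be dense, and $S$ is good.

All strata are now accounted for. By Lemma~\ref{lem!bertini}, the general $X$ is quasismooth of dimension three.

\subsection{The baskets}\label{sec!baskets}
Let $M$ be general and let $p$ be one of the points of~\S\ref{sec!meets}. The cotangent space of $\tX$ at $p$ is the quotient of that of $\C^7$ by the three $dP_f$. Under $\mu_r$ these have weight zero for the $n-1$ non-gaps and weight $b_f$ for the gaps. One zero weight remains, for the direction of the orbit. Hence $X$ has a quotient point of type $\frac1r(a,a',a'')$, where $a,a',a''$ are left over from $W$ after removing the weights of $\Pi_S$ and the $b_f$. They are shown in the last column of Table~\ref{tab!orb}.

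The scheme $(\tX\cap\Pi_S)\setminus0$ is the fixed locus of $\mu_r$ on a smooth scheme, so it is reduced. We may therefore count its orbits by degree:
\begin{equation}\label{eq!bezout}
\sum_Q\frac1{r_Q}=\frac{\delta}{\text{product of the weights of }\Pi_S}.
\end{equation}
Here $Q$ runs over the orbits in $\Pi_S\setminus0$ that $M$ maps to $C$, and $r_Q$ is the order of the stabiliser. If $n=2$, then $\delta$ is the degree of the single equation of $C$. If $n=3$ and the rows of the block have degrees $(k_1,k_2,k_3)$ and $(k_1+h,k_2+h,k_3+h)$, the Hilbert--Burch resolution gives
\[
\delta=k_1k_2+k_1k_3+k_2k_3+h(k_1+k_2+k_3)+h^2.
\]
Every $r_Q$ equals $r$, except when $r=2$ in Numbers~15, 17 and~18. There the sum also includes the points of index four, which are counted on their own line. So~\eqref{eq!bezout} determines the multiplicities in Table~\ref{tab!orb}. Reducing the weights modulo $r$ gives the baskets of Table~\ref{tab!main}.

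\begin{eg}
\emph{Number~18: $X\subset\PP(3,4^2,5^2,6,7)$.}
On $\PP(4,4)$ only $m_{12}$, $m_{25}$ and $m_{34}$ survive, and $X$ meets this line where $m_{34}=0$. This equation has degree eight, so there are two points. The triangle opposite $e=12$ has degrees $8,9,10$. Its gaps, of degrees $9$ and $10$, eliminate coordinates of weights $5$ and $6$. Both points therefore have type $\frac14(3,5,7)=\frac14(1,3,3)$.

On $\PP(4,4,6)$ the surviving block has rows of degrees $(4,6,8)$ and $(6,8,10)$, so $\delta=144$ and $\sum1/r_Q=3/2$. The two points just found contribute $1/2$, which leaves two points of index two.
\end{eg}

\subsection{The canonical ring and invariants}

\begin{proof}[Proof of Theorem~\ref{thm!main}]
Let $\cO$ be the graded polynomial ring of $\C^7$ and let $R$ be the coordinate ring of $\tX$. Put $\sigma=\sum w_i$. In every row of Table~\ref{tab!main} we have $\sum a_\nu=2\sigma-1$.

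We have shown that $\tX$ has codimension three. By Buchsbaum and Eisenbud~\cite[Theorem~2.1]{BE}, this implies that the Pfaffian complex
\begin{equation}\label{eq!res}
0\to\cO(-2\sigma)\to\bigoplus_i\cO(-\sigma-w_i)\xrightarrow{\ M\ }\bigoplus_i\cO(-\sigma+w_i)\to\cO
\end{equation}
is a free resolution of $R$. It is minimal because every $d_{ij}$ is positive. So $R$ is Gorenstein, with canonical module $R(2\sigma-\sum a_\nu)=R(1)$, and is not a complete intersection. The cone $\tX$ is connected, Cohen--Macaulay and smooth away from its vertex, hence normal and irreducible.

Let $X^\circ\subset X$ be the complement of the finitely many orbifold points. Its preimage $\tX^\circ\subset\tX\setminus0$ is a $\C^*$-bundle over it. Thus $X^\circ$ is smooth and $\omega_{X^\circ}^{\otimes m}=\cO_{X^\circ}(m)$. The complement of $\tX^\circ$ in the normal variety $\tX$ has codimension at least three, so
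\[
R=H^0(\tX^\circ,\cO_{\tX})=\bigoplus_m H^0(X^\circ,mK_X)=R(X,K_X),
\]
and $\cO_X(K_X)=\cO_X(1)$ is ample. By~\S\ref{sec!baskets}, each singular point has the form $\frac1r(-1,a,-a)$ with $a$ coprime to $r$. Such a point is $\Q$-factorial, being a finite quotient, and is terminal~\cite[\S\S4--5]{YPG}. So $X$ is a canonical threefold.

The Hilbert series $P_X(t)$ of $R$ can be read from~\eqref{eq!res}. At $t=\exp(-s)$ its numerator is $2\exp(-\sigma s)(\sinh\sigma s-\sum\sinh w_is)$. Expanding at $s=0$ gives
\[
K_X^3=\lim_{t\to1}(1-t)^4P_X(t)=\frac{\sigma^3-\sum w_i^3}{3a_0\cdots a_6};
\]
compare~\cite[\S2]{CR} and~\cite[Lemma~2.7]{Q26}. Since $R$ is Cohen--Macaulay, $H^1(X,\cO_X)=H^2(X,\cO_X)=0$, and so
\[
\chi(\cO_X)=1-\dim R_1=1-\#\{\nu\mid a_\nu=1\}.
\]
Finally, every projective threefold with terminal quotient points $Q$ of index $r_Q$ satisfies
\[
K_X\cdot c_2(X)=\sum_Q\Bigl(r_Q-\frac1{r_Q}\Bigr)-24\chi(\cO_X)
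\]
by the Barlow--Kawamata formula~\cite[Corollary~10.3]{YPG}. These three formulas give the last three columns of Table~\ref{tab!main}. The $18$ values of $K_X^3$ are different, so the families are distinct.
\end{proof}

\begin{table}[p]
\caption{The orbifold points. The weights of $\Pi_S$ generate $S$. The columns $d_f$ and $b_f$ list, in matching order, the degrees of the gaps in $T_e$ and the weights of the coordinates assigned to them.}\label{tab!orb}
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{rllcllrr}
\toprule
\text{No.}&\text{Weights of }\Pi_S&C&e&d_f&b_f&\delta&\text{Points}\\
\midrule
3&2,2&m_{15}&23&1,3&1,1&2&\frac12(1,1,1)\\
5&2,2,2&12|345&13&3&1&12&3\times\frac12(1,1,1)\\
6&2,2&m_{23}&14&3,3&1,1&2&\frac12(1,1,3)\\
7&2,2,2&34|125&13&3&1&20&5\times\frac12(1,1,3)\\
8&2,2&m_{14}&23&3,5&1,1&2&\frac12(1,3,3)\\
&3,3&m_{15}&24&1,4&1,1&3&\frac13(1,2,2)\\
9&2,2&m_{45}&12&3,3&1,1&4&2\times\frac12(1,3,3)\\
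10&2,2,2&15|234&12&3&1&28&7\times\frac12(1,3,3)\\
&3,3&m_{15}&23&2,4&2,1&3&\frac13(1,2,2)\\
11&2,2&m_{12}&34&3,3&1,1&2&\frac12(3,3,3)\\
&3,3,3&12|345&13&4&1&27&3\times\frac13(1,2,2)\\
12&2,2,4&23|145&12&5&1&32&4\times\frac12(1,3,3)\\
&3,3&m_{23}&14&4,4&1,1&3&\frac13(2,2,4)\\
13&2,4&m_{24}&13&5,7&1,1&4&\frac12(3,3,5)\\
&3,3&m_{14}&23&4,7&1,1&3&\frac13(2,4,5)\\
14&2,2,4&25|134&12&5&1&56&7\times\frac12(3,3,5)\\
&3,3&15|34&13&4,5&4,5&9&3\times\frac13(1,2,2)\\
15&2,4,4&34|125&13&5&5&64&3\times\frac12(1,3,3)\\
&3,3&m_{12}&35&4,4&4,4&3&\frac13(1,2,5)\\
&4,4&12|34&13&5,6&5,2&8&2\times\frac14(1,3,3)\\
16&2,4&m_{14}&23&5,7&5,5&4&\frac12(1,3,3)\\
&3,3&15|23&12&5,7&5,4&9&3\times\frac13(1,2,5)\\
&5,5&m_{15}&24&3,6&3,1&5&\frac15(2,3,4)\\
17&4,6,8&24|135&12&9&5&144&\frac12(1,3,7)\\
&3,6&m_{14}&23&7,10&7,4&6&\frac13(1,5,8)\\
&4,8&m_{34}&12&9,10&5,6&8&\frac14(1,3,7)\\
18&4,4,6&24|135&12&9&5&144&2\times\frac12(3,5,7)\\
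&3,6&m_{14}&23&7,10&7,4&6&\frac13(4,5,5)\\
&4,4&m_{34}&12&9,10&5,6&8&2\times\frac14(3,5,7)\\
&5,5&m_{45}&13&7,8&7,3&10&2\times\frac15(4,4,6)\\
&5,5&m_{13}&45&4,6&4,6&5&\frac15(3,4,7)\\
\bottomrule
\end{array}
\]
\end{table}

\begin{landscape}
\begin{table}
\caption{The $18$ families of~\cite{BKZ}, in the same order. The degrees $d_{ij}$ are listed for $ij=12,13,14,15$; $23,24,25$; $34,35$; $45$. The equations have degrees $\sigma-w_i$. In the baskets, $Q_r=\frac1r(1,r-1,r-1)$ and $Q_5'=\frac15(2,3,4)$.}\label{tab!main}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{rllllccc}
\toprule
\text{No.}&W&w&d_{ij}&\text{Basket}&K_X^3&\chi&K_Xc_2\\
\midrule
1&1^7&(0,1,1,1,1)&1,1,1,1;\ 2,2,2;\ 2,2;\ 2&&20&-6&144\\
2&1^6,2&\frac12(1,1,1,3,3)&1,1,2,2;\ 1,2,2;\ 2,2;\ 3&&14&-5&120\\
3&1^5,2^2&(0,1,1,1,2)&1,1,1,2;\ 2,2,3;\ 2,3;\ 3&Q_2&19/2&-4&195/2\\
4&1^5,2^2&(1,1,1,1,1)&2,2,2,2;\ 2,2,2;\ 2,2;\ 2&&10&-4&96\\
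5&1^4,2^3&\frac12(1,1,3,3,3)&1,2,2,2;\ 2,2,2;\ 3,3;\ 3&3Q_2&13/2&-3&153/2\\
6&1^4,2^2,3&(0,1,1,2,2)&1,1,2,2;\ 2,3,3;\ 3,3;\ 4&Q_2&11/2&-3&147/2\\
7&1^3,2^3,3&\frac12(1,1,3,3,5)&1,2,2,3;\ 2,2,3;\ 3,4;\ 4&5Q_2&7/2&-2&111/2\\
8&1^3,2^2,3^2&(0,1,1,2,3)&1,1,2,3;\ 2,3,4;\ 3,4;\ 5&Q_2,\ Q_3&17/6&-2&313/6\\
9&1^3,2^2,3^2&(1,1,1,2,2)&2,2,3,3;\ 2,3,3;\ 3,3;\ 4&2Q_2&3&-2&51\\
10&1^2,2^3,3^2&\frac12(1,3,3,3,5)&2,2,2,3;\ 3,3,4;\ 3,4;\ 4&7Q_2,\ Q_3&11/6&-1&223/6\\
11&1^2,2^2,3^3&(1,1,2,2,2)&2,3,3,3;\ 3,3,3;\ 4,4;\ 4&Q_2,\ 3Q_3&3/2&-1&67/2\\
12&1^2,2^2,3^2,4&\frac12(1,3,3,5,5)&2,2,3,3;\ 3,4,4;\ 4,4;\ 5&4Q_2,\ Q_3&4/3&-1&98/3\\
13&1^2,2,3^2,4,5&(0,1,2,3,4)&1,2,3,4;\ 3,4,5;\ 5,6;\ 7&Q_2,\ Q_3&5/6&-1&169/6\\
14&1,2^2,3^2,4,5&\frac12(1,3,5,5,7)&2,3,3,4;\ 4,4,5;\ 5,6;\ 6&7Q_2,\ 3Q_3&1/2&0&37/2\\
15&1,2,3^2,4^2,5&\frac12(3,3,5,5,7)&3,4,4,5;\ 4,4,5;\ 5,6;\ 6&3Q_2,\ Q_3,\ 2Q_4&1/3&0&44/3\\
16&1,2,3^2,4,5^2&(1,2,2,3,4)&3,3,4,5;\ 4,5,6;\ 5,6;\ 7&Q_2,\ 3Q_3,\ Q_5'&3/10&0&143/10\\
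17&1,3,4,5,6,7,8&\frac12(3,5,7,9,11)&4,5,6,7;\ 6,7,8;\ 8,9;\ 10&Q_2,\ Q_3,\ Q_4&1/12&0&95/12\\
18&3,4^2,5^2,6,7&\frac12(3,5,7,9,11)&4,5,6,7;\ 6,7,8;\ 8,9;\ 10&2Q_2,\ Q_3,\ 2Q_4,\ 2Q_5,\ Q_5'&1/30&1&107/30\\
\bottomrule
\end{array}
\]
\end{table}
\end{landscape}

\end{document}
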